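\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{A Short Proof that Expensive Edges Force Trees\\ in the Network Creation Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the network creation game of Fabrikant et al.~[PODC'03], each of $n$ agents buys incident edges at price $\alpha$ and also pays the sum of her distances to the others. The tree conjecture predicts that for $\alpha>n$ all equilibrium networks are trees. Bilò and Lenzner~[STACS'18] proved this for $\alpha>4n-13$. Their proof, like the later proofs of better thresholds, relies on a structure theory of the cycles in an equilibrium.

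We give a self-contained proof of their theorem, with the same threshold and for all $n\geq 4$, in less than two pages. Its core uses one shortest path tree and three strategy changes, and it needs neither min cycles nor critical pairs.
\end{abstract}

\section{Introduction}
When the links of a network are paid for by its selfish users, a redundant link survives only if it saves its owner more than it costs. One therefore expects that sufficiently expensive links leave no redundancy at all, so that the network is a tree. In the model of Fabrikant et al.~\cite{Fab03} this has consequences for efficiency, because equilibrium trees are within a constant factor of the social optimum.

The expectation is surprisingly hard to confirm at prices linear in the number of agents. Deleting an edge of a long cycle may cause long detours for its owner, and the known proofs control these detours by first studying how the cycles of an equilibrium are arranged and who pays for their edges. We show that the theorem of Bilò and Lenzner~\cite{BL18} can be reached without this study.

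\subsection{Model and Definitions}
Let $V$ be a set of $n$ agents and let $\alpha>0$. Each agent $u$ chooses a set $S_u\subseteq V\setminus\{u\}$ and buys, or \emph{owns}, the undirected edges $(u,x)$ with $x\in S_u$. All bought edges together form a graph $G$ on $V$, and we write $(G,\alpha)$ for the resulting network with its ownership information. The cost of agent $u$ is
\[
\alpha|S_u|+D_G(u),\qquad\text{where}\qquad D_G(u)=\sum_{x\in V}d_G(u,x)
\]
is her \emph{distance cost} and $d_G$ is the shortest path distance, which is infinite between different components. We abbreviate $d=d_G$ and $D=D_G$. The network is \emph{stable} if it is a pure Nash equilibrium, i.e., if no agent can lower her cost by changing only her own set. Stable networks are connected, and each of their edges has exactly one owner. The \emph{price of anarchy} (PoA) compares the largest total cost of a stable network with the smallest total cost of any network.

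A \emph{bridge} is an edge that lies on no cycle. An agent $a$ \emph{replaces} some of her edges by $(a,b)$ if she deletes them and then buys $(a,b)$, unless that edge is still present.

\subsection{Related Work}
Fabrikant et al.~\cite{Fab03} conjectured that stable networks are trees once $\alpha$ exceeds some constant. Albers et al.~\cite{Al14} refuted this, but proved the conclusion for $\alpha\geq 12n\lceil\log n\rceil$. The conjecture is now stated for $\alpha>n$. Thresholds of $273n$, $65n$ and $17n$ were obtained by Mihalák and Schlegel~\cite{MS13}, Mamageishvili et al.~\cite{MMM15}, and Àlvarez and Messegué~\cite{AM17}, respectively. Each of these works derives conflicting bounds on the average degree of a bridgeless part of the network.

Bilò and Lenzner~\cite{BL18} lowered the threshold to $4n-13$. They exclude cycles of length three and four, and then a configuration called a strong critical pair. From this they deduce that every \emph{min cycle}, i.e., every isometric cycle, is directed when edges point away from their owners. Two such cycles supply a pair of agents, one of whom can improve.

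Dippel and Vetta reached $3n-3$ in~\cite{DV22} and $2n$ in~\cite{DV24}; the latter is the best threshold we know of for large $n$. Both proofs also show first that min cycles are directed and bound the girth. The former continues with a case analysis along a longest min cycle, the latter with a degree count based on a hierarchy of edge classes.

\subsection{Our Contribution}
We prove that for $n\geq 4$ and $\alpha>4n-13$ every stable network is a tree (Theorem~\ref{thm:tree}). This is the main theorem of~\cite{BL18} at full strength. The contribution is the proof; we do not improve the thresholds of~\cite{DV22,DV24}.

The central case is that of an agent $v$ who owns two non-bridge edges, and two observations make it short. First, the second agent $u$ of the argument need not be found on a directed min cycle. Below each of the two edges in a shortest path tree rooted at $v$, we take an arbitrary non-tree edge that leaves the subtree, preferring one that joins the two subtrees. The more distant of the two owners serves as $u$, \emph{no matter which endpoint of her edge she is}. Second, we add up two strategy changes of $v$ target by target. The detour caused by one is then cancelled by a saving in the other, so we never count the nodes that need a detour. As a result, min cycles, their orientation, critical pairs, girth bounds and the separate check of $n=4,5$ all disappear.

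Several ingredients come from earlier work. The three strategy changes, and the idea of a detour of length about $2d(u,v)$, are those of~\cite[Lemmas~8 and~14, Theorem~15]{BL18}. Owners of non-tree edges are the ``shopping vertices'' of~\cite{MS13}. Rerouting through an edge that leaves a subtree, and asking whether two subtrees are adjacent, also occur in~\cite[Propositions~1 and~2]{AM19} and~\cite[Strategy~III]{DV22}. Our Lemma~\ref{lem:cycle} is a variant of~\cite[Lemma~4]{BL18} that starts from a lightest vertex, as in~\cite{DV22}. No result from these papers is assumed in the proof.

\section{Stable Networks are Trees for $\alpha>4n-13$}
We first deal with networks in which nobody owns two non-bridge edges. Then we find a partner for an agent who does own two, and finally we compare the costs of these two agents.

\subsection{Networks with One Non-Bridge Edge per Agent}

\begin{lemma}\label{lem:cycle}
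If $(G,\alpha)$ is a stable non-tree network in which no agent owns two non-bridge edges, then $\alpha\leq n-1$.
\end{lemma}
\begin{proof}
Delete all bridges and let $H$ be a remaining component that has an edge. It has minimum degree at least $2$ and, by assumption, no more edges than vertices. So $H$ is a cycle in which each agent owns exactly one edge. Write it as $c_0,\dots,c_{k-1}$, where $c_i$ owns $(c_i,c_{i+1})$ and indices are modulo $k$. All other edges incident to $H$ are bridges, so removing the edges of $H$ splits $G$ into $k$ components. Let $n_i\geq 1$ be the size of the one containing $c_i$; agent $c_0$ reaches all its nodes through $c_i$. Rotate the indices so that $n_1$ is minimum.

If $k\geq 6$, let $c_0$ replace $(c_0,c_1)$ by $(c_0,c_2)$. Her distance to $c_1$ grows by one, her distances to $c_2$ and $c_3$ drop by one, and no other distance to a vertex of $H$ grows. Her cost changes by at most $n_1-n_2-n_3<0$, which is impossible.

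Hence $k\in\{3,4,5\}$. Deleting $(c_0,c_1)$ raises the distance cost of $c_0$ by $n_1$, $2n_1$ or $3n_1+n_2$, respectively. Each of these is at most $n_1+\dots+n_{k-1}\leq n-1$, so stability gives $\alpha\leq n-1$.
\end{proof}

\subsection{Finding a Partner}
The next lemma contains all the structure that we need.

\begin{lemma}\label{lem:partner}
Let $v$ own two non-bridge edges of a stable network $(G,\alpha)$, and let $T$ be a shortest path tree rooted at $v$. The two edges can be named $(v,v_1)$ and $(v,v_2)$ so that some agent $u$, at distance $t=d(v,u)\geq 1$, satisfies the following:
\begin{enumerate}
\item[(a)] $u$ owns an edge that is not in $T$;
\item[(b)] $G$ has a path from $u$ to $v_1$ of length at most $t+1$ that avoids $v$;
\item[(c)] if $v$ replaces both edges by $(v,u)$, then her distance to $v_2$ is at most $2t+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
All edges incident to $v$ belong to $T$. For $i=1,2$, let $T_i$ be the subtree of $T$ rooted at $v_i$. Since $(v,v_i)$ is not a bridge, there is another edge $f_i=(x_i,y_i)$ with $x_i\in T_i$ and $y_i\notin T_i$. This edge is not in $T$, so $y_i\neq v$. If some edge joins $T_1$ and $T_2$, we take it as both $f_1$ and $f_2$.

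Let $u_i\in\{x_i,y_i\}$ be the owner of $f_i$, and let $t_i=d(v,u_i)$. Let $Q_i$ be the path that starts at $u_i$, crosses $f_i$ if $u_i=y_i$, and then climbs in $T_i$ from $x_i$ to $v_i$. It avoids $v$, and its length is at most $d(v,x_i)\leq t_i+1$. By symmetry we may assume $t_1\geq t_2$. Then $u=u_1$ satisfies (a) and (b), with $t=t_1$.

It remains to show (c). If $f_1=f_2$, then $u=u_2$, and the edge $(v,u)$ followed by $Q_2$ has length at most $t+2\leq 2t+1$. Otherwise $y_2$ lies in neither subtree. Then $v$ can descend in $T$ to $y_2$, cross $f_2$ and climb to $v_2$ without using a deleted edge. This route has length $d(v,y_2)+d(v,x_2)\leq 2t_2+1\leq 2t+1$.
\end{proof}

\subsection{Comparing the Two Agents}
We now show that $v$ can afford both edges only if the distance cost of her partner is much larger than her own.

\begin{lemma}\label{lem:compare}
In the setting of Lemma~\ref{lem:partner}, we have $\alpha\leq 2\big(D(u)-D(v)+n-1-t\big)$.
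\end{lemma}
\begin{proof}
Let $G_1$ be the graph obtained when $v$ replaces $(v,v_1)$ by $(v,u)$, and let $G_2$ be the graph obtained when she replaces both $(v,v_1)$ and $(v,v_2)$ by $(v,u)$. We claim that every $x\neq v$ satisfies
\begin{equation}\label{eq:pointwise}
d_{G_1}(v,x)+d_{G_2}(v,x)\leq 2\big(1+d(u,x)\big).
\end{equation}
Take a shortest path $P$ from $u$ to $x$ in $G$. If $P$ steps from $v$ to $v_1$, then its part up to $v_1$ has length $t+1$, and we exchange this part for the path from (b). So we may assume that $P$ does not step from $v$ to $v_1$.

If $P$ avoids $v$, then in both graphs $v$ can use $(v,u)$ followed by $P$, which proves~\eqref{eq:pointwise}. Otherwise, the part of $P$ from $v$ to $x$ has length $d(u,x)-t$ and is present in $G_1$. In $G_2$ it can lack only the edge $(v,v_2)$, which by (c) can be bypassed in at most $2t$ extra steps. Hence
\[
d_{G_1}(v,x)\leq d(u,x)-t\qquad\text{and}\qquad d_{G_2}(v,x)\leq d(u,x)+t,
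\]
and~\eqref{eq:pointwise} holds again.

Agent $v$ buys no more edges in $G_1$ than in $G$, and at least one edge fewer in $G_2$. By stability, and by summing~\eqref{eq:pointwise} over all $x\neq v$,
\[
2D(v)+\alpha\leq D_{G_1}(v)+D_{G_2}(v)\leq 2\big(n-1+D(u)-t\big).\qedhere
\]
\end{proof}

\noindent The partner, however, can use her non-tree edge to keep her distance cost close to that of~$v$.

\begin{theorem}[Bilò and Lenzner~\cite{BL18}]\label{thm:tree}
Let $n\geq 4$ and $\alpha>4n-13$. Then every stable network $(G,\alpha)$ on $n$ agents is a tree.
\end{theorem}
\begin{proof}
Suppose that $G$ is not a tree. Since $\alpha>4n-13\geq n-1$, Lemma~\ref{lem:cycle} yields an agent $v$ who owns two non-bridge edges. Take $T$, $u$ and $t$ as in Lemma~\ref{lem:partner}, and let $u$ replace her edge from (a) by $(u,v)$. The new graph $G_0$ contains $T$ and $(u,v)$, so $d_{G_0}(u,x)\leq 1+d(v,x)$ for every $x$. This estimate is too large by $t+1$ for $x=u$, and by $t-1$ for the parent of $u$ in $T$. Therefore
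\[
D_{G_0}(u)\leq D(v)+n-2t.
\]

If $t\geq 2$, stability gives $D(u)-D(v)\leq n-2t$, and Lemma~\ref{lem:compare} yields
\[
\alpha\leq 4n-2-6t\leq 4n-14.
\]
If $t=1$, then $(u,v)$ is an edge of $T$, so $u$ buys nothing and saves $\alpha$. Stability gives $D(u)-D(v)\leq n-2-\alpha$. As $\alpha>4n-13\geq 3$, Lemma~\ref{lem:compare} yields
\[
\alpha\leq 4n-8-2\alpha<4n-14.
\]
Both cases contradict $\alpha>4n-13$.
\end{proof}

\noindent Fabrikant et al.~\cite{Fab03} showed that the total cost of a stable tree is at most five times the optimum. As in~\cite{BL18}, this gives the following.

\begin{corollary}
If $n\geq 4$ and $\alpha>4n-13$, then the PoA is at most $5$.
\end{corollary}

\section{Conclusion}
The threshold $4n-13$ follows from a local argument about a single agent with two non-bridge edges, together with the easy case of a lone cycle. The proof also shows where the factor $4$ comes from. Lemma~\ref{lem:compare} bounds $\alpha$ by twice the sum of $n$ and $D(u)-D(v)$, and the partner's strategy change bounds this difference by another $n$.

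The proof of Lemma~\ref{lem:compare} does not use property (a). Hence any pair with properties (b) and (c) and with $D(u)\leq D(v)$ forces $\alpha<2n$. We leave open whether a careful choice of $v$ and $u$ leads to a similarly short proof of the threshold of Dippel and Vetta~\cite{DV24}.

\end{document}
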